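\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{float}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\sst}{\subseteq}
\newcommand{\rest}{\upharpoonright}
\newcommand{\cd}{\mathcal D}
\newcommand{\cl}{\mathcal L}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\MA}{\mathrm{MA}}

\title{A basis theorem for cofinal types on $\omega_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a directed set tame if it is the union of countably many sets in which every countable subset is bounded. Todorcevic's classification of cofinal types on $\omega_1$ says that, consistently, $[\omega_1]^{<\omega}$ is Tukey below every non-tame directed set of size $\aleph_1$. We prove an analogue for $\omega_2$. Martin's Axiom for $\aleph_2$ dense sets implies that all towers of length $\omega_2$ have the same cofinal type $\mathbf T$. Consistently, $\mathbf T$ is below every non-tame directed set of size $\aleph_2$ whose smaller subsets are tame. The consistency strength of this statement is exactly a weakly compact cardinal.
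\end{abstract}

\maketitle

\begin{figure}[H]
\unitlength 0.9mm
\begin{picture}(80,50)(0,0)
\put(40,4){\line(2,1){20}}
\put(40,4){\line(-2,1){20}}
\put(20,14){\line(2,1){20}}
\put(60,14){\line(-2,1){20}}
\put(40,24){\line(2,1){20}}
\put(40,24){\line(-2,1){20}}
\put(20,34){\line(2,1){20}}
\put(60,34){\line(-2,1){20}}
\put(40,4){\circle*{1.3}}
\put(20,14){\circle*{1.3}}
\put(60,14){\circle*{1.3}}
\put(40,24){\circle*{1.3}}
\put(20,34){\circle*{1.3}}
\put(60,34){\circle*{1.3}}
\put(40,44){\circle*{1.3}}
\put(43,2){\makebox(0,0)[l]{$1$}}
\put(18,14){\makebox(0,0)[r]{$\w$}}
\put(62,14){\makebox(0,0)[l]{$\w_2$}}
\put(45,24){\makebox(0,0)[l]{$\w\times\w_2$}}
\put(18,34){\makebox(0,0)[r]{$\mathbf T$}}
\put(62,34){\makebox(0,0)[l]{$\w\times[\w_2]^{\le\w}$}}
\put(43,46){\makebox(0,0)[l]{$\mathbf T\times[\w_2]^{\le\w}$}}
\end{picture}
\caption{The position of $\mathbf T$ in $\cd_{\aleph_2}$}\label{fig}
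\end{figure}

\section{Introduction}

Our aim is to carry the dichotomy behind the classification of cofinal types on $\w_1$ over to $\cd_{\aleph_2}$, the class of cofinal types of directed sets of cofinality at most $\aleph_2$. The subject goes back to Tukey \cite{tukey}. Todorcevic \cite{directed} proved from PFA that $1$, $\w$, $\w_1$, $\w\times\w_1$ and $[\w_1]^{<\w}$ are the only cofinal types of size at most $\aleph_1$. Raghavan and Todorcevic \cite{rt} determined, under the P-ideal dichotomy, which cardinal invariants govern this statement. The study of $\cd_{\aleph_2}$ was begun by Kuzeljevic and Todorcevic \cite{kt}, who isolated fourteen simple types and examined some of the intervals between them. Shalev \cite{shalev} extended their analysis to every $\aleph_n$. The constructions of intermediate types in these two papers assume GCH. By \cite{directed} there are $2^{\aleph_2}$ cofinal types of size $\aleph_2^{\aleph_0}$, so an analogue of the five-type theorem should be sought in models where $\mathfrak c>\aleph_2$.

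Call a subset of a directed set \emph{$\w$-bounded} if all its countable subsets are bounded, and \emph{tame} if it is a countable union of $\w$-bounded sets. The five-type theorem amounts to the following dichotomy: a directed set of size $\aleph_1$ is either tame or Tukey above $[\w_1]^{<\w}$. To state it at a regular uncountable $\kappa$, let $\cl_\kappa$ be the class of directed sets of cofinality at most $\kappa$ in which every subset of size less than $\kappa$ is tame. For $\kappa=\w_1$ the last condition is vacuous. A \emph{$\kappa$-tower} is a sequence $a=\seq{a_\alpha:\alpha<\kappa}$ of subsets of $\w$ which is strictly increasing modulo finite sets. We write $I(a)$ for the ideal generated by $a$ and the finite sets. It is a non-tame member of $\cl_\kappa$. Consider the statement:
\begin{enumerate}
\item[$(*)_\kappa$] There are $\kappa$-towers, and $I(a)\le_T D$ for every $\kappa$-tower $a$ and every non-tame $D\in\cl_\kappa$.
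\end{enumerate}
Borodulin-Nadzieja and Chodounsk\'y \cite{bc} showed that the ideal of a Hausdorff $\w_1$-tower is equivalent to $[\w_1]^{<\w}$, and such towers exist in ZFC. Thus $(*)_{\w_1}$ is precisely Todorcevic's dichotomy. Towers of length $\w_2$ exist as soon as $\mathfrak b>\aleph_1$, so they are present under every standard forcing axiom.

Sections 2 and 3 contain the notation and the ZFC facts about towers. In Section 4 we show that Martin's Axiom singles out a canonical cofinal type at each regular $\kappa$.

\begin{theorem}\label{thm:ma}
Let $\kappa$ be regular and uncountable, and assume $\MA_\kappa$. Then $I(a)\le_T J$ for every $\kappa$-tower $a$ and every ideal $J$ on $\w$ of cofinality $\kappa$. In particular, the ideals of any two $\kappa$-towers are Tukey equivalent.
\end{theorem}

Whenever all $\w_2$-towers have the same cofinal type, we denote it by $\mathbf T$. It is not one of the fourteen simple types; see Figure \ref{fig}. Sections 5 and 6 contain the proof of the main result.

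\begin{theorem}\label{thm:main}
If it is consistent that there is a weakly compact cardinal, then $(*)_{\w_2}$ is consistent with $\mathfrak b=\mathfrak c=\aleph_3$. In this model every $D\in\cl_{\w_2}$ satisfies exactly one of
\[
D\le_T\w\times[\w_2]^{\le\w}\qquad\text{and}\qquad \mathbf T\le_T D.
\]
\end{theorem}

The model satisfies only the instances of $\MA_{\aleph_2}$ that we build into it. Above $\w_2$ a simpler argument gives the full axiom.

\begin{theorem}\label{thm:higher}
Assume GCH. Let $\lambda\ge\w_2$ be regular and let $\kappa>\lambda$ be weakly compact. There is a generic extension, preserving the cardinals up to $\lambda$, in which $\kappa=\lambda^+$ and both $\MA_\kappa$ and $(*)_\kappa$ hold.
\end{theorem}

In Section 7 we deduce from $(*)_{\w_2}$ that there are exactly five cofinal types below or equal to $\mathbf T$. In the last section we show that the large cardinal is needed.

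\begin{theorem}\label{thm:lower}
If $(*)_{\w_2}$ holds, then $\w_2$ is weakly compact in $L$.
\end{theorem}

These results give a basis, not a complete list of types. We do not decide whether $\cd_{\aleph_2}$ can be finite, and we do not know whether $(*)_{\w_1}$ and $(*)_{\w_2}$ can hold together.

Several earlier ideas enter the proofs. The chain condition argument in Section 4 descends from the specialization of towers in \cite{dk,bc}. The reflection statement in Section 6 is a relative of Viale's covering property \cite{viale}, which follows from PFA and, by \cite{ls}, from guessing model principles. The difficulty here is to keep it while forcing instances of $\MA_{\aleph_2}$. Amalgamating two copies of an iteration over a submodel is a device of Laver and Shelah \cite{lavershelah}, and Lemma \ref{lem:notadd} is modeled on Unger's lemma \cite{unger} about forcings with ccc square.

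\section{Preliminaries}

A map $f:D\to E$ between directed sets is \emph{Tukey} if preimages of bounded sets are bounded, and $D\le_T E$ means that such a map exists. We use the following standard facts freely. A directed set is Tukey equivalent to each of its cofinal subsets. The product $D\times E$ is the least upper bound of $D$ and $E$. If $D\le_T E$, then $\cf(D)\le\cf(E)$. If $\cf(D)$ is an infinite regular cardinal, then $\cf(D)\le_T D$.

A set is \emph{$\sigma$-bounded} if it is a countable union of bounded sets. A directed set is \emph{locally $\sigma$-bounded} if all its subsets of size at most $\aleph_1$ are $\sigma$-bounded. Finite unions and downward closures of $\w$-bounded sets are $\w$-bounded. Hence the pieces witnessing tameness may be taken to be increasing and downward closed.

Ideals on countable sets contain all finite sets and are ordered by inclusion. For a countable $N\sst D$, the \emph{trace} of $D$ on $N$ is the ideal $I_N$ of those subsets of $N$ which are bounded in $D$. We identify $n<\w$ with $\set{0,\dots,n-1}$. For forcing we follow \cite{jech}, and $\theta$ is always a sufficiently large regular cardinal.

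\begin{lemma}\label{lem:basic}
Let $D$ and $E$ be directed sets.
\begin{enumerate}
\item Suppose $D\le_T E$. If $E$ is tame, is locally $\sigma$-bounded, or belongs to $\cl_\kappa$, then the same is true of $D$.
\item If $\cf(D)\le\aleph_2$, then $D$ is tame if and only if $D\le_T\w\times[\w_2]^{\le\w}$.
\item $I_N\le_T D$ for every countable $N\sst D$.
\item If $D$ is locally $\sigma$-bounded, then every $\w$-bounded subset of $D$ of size at most $\aleph_1$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Preimages of $\w$-bounded sets under Tukey maps are $\w$-bounded. This gives (1), and also one direction of (2), since $\w\times[\w_2]^{\le\w}$ is tame. For the other direction we may assume that $D=\set{d_\alpha:\alpha<\w_2}$ is the increasing union of $\w$-bounded sets $D_n$. Send $d_\alpha$ to $\seq{n,\set{\alpha}}$, where $d_\alpha\in D_n$. This map is Tukey.

For (3), send each member of $I_N$ to one of its upper bounds. For (4), let $\set{d_\xi:\xi<\w_1}$ be $\w$-bounded and let $e_\xi$ bound $\set{d_\eta:\eta<\xi}$. Some $e$ is above $e_\xi$ for uncountably many $\xi$, and then $e$ is above every $d_\eta$.
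\end{proof}

\section{Basic inequalities for towers}

\begin{lemma}\label{lem:tower}
Let $a$ be a $\kappa$-tower, where $\kappa$ is regular and uncountable. Then $I(a)$ has cofinality $\kappa$, its subsets of size less than $\kappa$ are $\sigma$-bounded, and it is not the union of fewer than $\kappa$ many $\w$-bounded sets. Moreover, $\w\times\kappa<_T I(a)$.
\end{lemma}

\begin{proof}
Fewer than $\kappa$ members of $I(a)$ are all almost contained in a single $a_\beta$, so each is a subset of some $a_\beta\cup n$. This proves the first two assertions. The union of a family of subsets of $\w$ is the union of a countable subfamily, so $\w$-bounded subsets of $I(a)$ are bounded. This proves the third. Since $\w\notin I(a)$, the map sending $n$ to $\set{0,\dots,n-1}$ is Tukey. Hence $\w\times\kappa\le_T I(a)$. The inequality is strict because $\w\times\kappa$ is tame.
\end{proof}

For $\kappa=\w_2$ it follows that $I(a)$ is neither below $[\w_1]^{<\w}\times[\w_2]^{\le\w}$ nor above $[\w_1]^{<\w}$. So it is not a simple type in the sense of \cite{kt}.

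\begin{lemma}\label{lem:control}
Let $a$ be an $\w_2$-tower and let $D$ be locally $\sigma$-bounded. If $I(a)\le_T D$, then some trace of $D$ has cofinality greater than $\aleph_1$.
\end{lemma}

\begin{proof}
Let $h:I(a)\to D$ be Tukey and put $d_\alpha=h(a_\alpha)$. For each $\delta<\w_2$ of cofinality $\w_1$ choose $e_\delta\in D$ such that $X_\delta=\set{\alpha<\delta:d_\alpha\le e_\delta}$ is cofinal in $\delta$. Choose a countable $Y_\delta\sst X_\delta$ with $\bigcup_{\alpha\in Y_\delta}a_\alpha=\bigcup_{\alpha\in X_\delta}a_\alpha$. By pressing down, stationarily many $Y_\delta$ are subsets of a fixed $\gamma<\w_2$. As $\gamma$ is the union of an increasing $\w_1$-sequence of countable sets, a single countable set $Y$ contains $Y_\delta$ for unboundedly many $\delta$.

Let $N=\set{d_\alpha:\alpha\in Y}$. For $e\in D$ put
\[
g(e)=\bigcup\set{a_\alpha:\alpha\in Y,\ d_\alpha\le e}.
\]
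Since $h$ is Tukey, $g(e)\in I(a)$. If $\cf(I_N)\le\aleph_1$, then a single $a_\beta$ almost contains every $g(e)$. But if $\delta>\beta$ and $Y_\delta\sst Y$, then $g(e_\delta)$ contains $a_\alpha$ for some $\alpha>\beta$. This is a contradiction.
\end{proof}

\section{The cofinal type of a tower under Martin's Axiom}

Let $\kappa$ be regular and uncountable. For a graph $\Gamma$ on $\kappa\times\w$, let $Q(\Gamma)$ be the poset of finite independent subsets of $\Gamma$, ordered by reverse inclusion. The \emph{height} of the vertex $(\alpha,k)$ is $\alpha$. We use two kinds of graphs, and we call both \emph{admissible}.

A graph of the \emph{first kind} is given by sets $a_\alpha,x_\alpha,y_\alpha\sst\w$ $(\alpha<\kappa)$ such that
\begin{equation}\label{eq:system}
a_\alpha\sst^* a_\beta\ \text{ for }\alpha<\beta,\qquad x_\alpha\nsubseteq y_\beta\ \text{ for }\beta\le\alpha.
\end{equation}
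The vertices $(\alpha,0)$ are called \emph{points}, and the vertices $(\beta,k)$ with $k\ge1$ are called \emph{promises}. Every edge joins a point to a promise, and
\[
(\alpha,0)\text{ is joined to }(\beta,k)\quad\text{iff}\quad x_\alpha\sst y_\beta\ \text{ and }\ a_\alpha\setminus k\nsubseteq a_\beta.
\]
By \eqref{eq:system}, this can happen only if $\alpha<\beta$.

A graph of the \emph{second kind} is given by functions $f_\beta\in\w^\w$ $(0<\beta<\kappa)$. We identify the vertices of height $0$ with the pairs $\seq{n,m}$ of integers. The only edges join $\seq{n,m}$ to $(\beta,k)$, where $\beta>0$, $n\ge k$ and $m<f_\beta(n)$.

An admissible graph is always given together with its defining sequences. It remains admissible in every outer model. The next lemma does not use that $\kappa$ is a cardinal.

\begin{lemma}\label{lem:ccc}
Let $\Gamma_1$ and $\Gamma_2$ be admissible, and let $q^i_\xi\in Q(\Gamma_i)$ for $i=1,2$ and $\xi<\w_1$. Then there are $\xi\ne\eta$ such that $q^i_\xi\cup q^i_\eta\in Q(\Gamma_i)$ for both $i$. In particular, $Q(\Gamma)$ is ccc for every admissible $\Gamma$.
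\end{lemma}

\begin{proof}
Fix an admissible $\Gamma$ and $q_\xi\in Q(\Gamma)$ $(\xi<\w_1)$. Call an uncountable $Z\sst\w_1$ \emph{good} if for all uncountable $U,V\sst Z$ there are uncountable $U'\sst U$ and $V'\sst V$ such that $q_\xi\cup q_\eta$ is independent whenever $\xi\in U'$ and $\eta\in V'$. We show that every uncountable $Z$ has a good subset. This suffices: take a set which is good for both given sequences, split it into two disjoint uncountable parts, and shrink the parts twice.

If $\Gamma$ is of the second kind, shrink $Z$ so that all $q_\xi$ have the same vertices of height $0$. Then any two of them are compatible.

Let $\Gamma$ be of the first kind. Shrink $Z$ so that the $q_\xi$ form a $\Delta$-system with root $r$, and $q_\xi\setminus r$ consists of points $(\alpha^i_\xi,0)$ $(i<m)$ and promises $(\beta^j_\xi,k_j)$ $(j<l)$. We may assume that each $\alpha^i_\xi$ and each $\beta^j_\xi$ is strictly increasing in $\xi$. An edge in $q_\xi\cup q_\eta$ must join a non-root point of one condition to a non-root promise of the other. We treat the finitely many pairs $i,j$ one at a time, and drop these indices. After shrinking $Z$, one of the following cases holds.

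\emph{Case 1: $x_{\alpha_\xi}\nsubseteq y_{\beta_\xi}$ for all $\xi\in Z$.} Shrink $Z$ so that the same integer witnesses this for all $\xi$. Then $x_{\alpha_\xi}\nsubseteq y_{\beta_\eta}$ for all $\xi,\eta\in Z$, and there are no edges.

In the other two cases $x_{\alpha_\xi}\sst y_{\beta_\xi}$ for all $\xi\in Z$. Since $q_\xi$ is independent, $a_{\alpha_\xi}\setminus k\sst a_{\beta_\xi}$. Let $\mu=\sup_{\xi\in Z}\alpha_\xi$.

\emph{Case 2: $\mu<\beta_\xi$ for all $\xi\in Z$.} Shrink $Z$ and fix $n$ so that $a_{\alpha_\xi}\setminus n\sst a_\mu$ and $a_\mu\setminus n\sst a_{\beta_\xi}$ for all $\xi\in Z$, and so that $a_{\beta_\xi}\cap n$ does not depend on $\xi$. Let $\xi,\eta\in Z$ and $t\in a_{\alpha_\xi}\setminus k$. If $t\ge n$, then $t\in a_\mu$, so $t\in a_{\beta_\eta}$. If $t<n$, then $t\in a_{\beta_\xi}\cap n=a_{\beta_\eta}\cap n$. Again there are no edges.

\emph{Case 3: $\beta_\xi<\mu$ for all $\xi\in Z$.} Let $U,V\sst Z$ be uncountable. After removing countably many elements, we may assume that for each $t<\w$ the sets
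\[
U_t=\set{\xi\in U:t\in x_{\alpha_\xi}},\qquad V_t=\set{\eta\in V:t\notin y_{\beta_\eta}}
\]
are empty or uncountable. Choose $\eta\in V$, and then $\xi\in U$ with $\alpha_\xi>\beta_\eta$. By \eqref{eq:system} there is $t\in x_{\alpha_\xi}\setminus y_{\beta_\eta}$. So $U_t$ and $V_t$ are uncountable, and no point indexed by $U_t$ is joined to a promise indexed by $V_t$.

Given $U$ and $V$, apply the shrinking of Case 3 to every pair $i,j$ which falls under that case, and then again with $U$ and $V$ exchanged. This shows that $Z$ is good.
\end{proof}

Now let $a$ be a $\kappa$-tower and let $J$ be an ideal on $\w$ of cofinality $\kappa$. Let $\set{y_\beta:\beta<\kappa}$ be cofinal in $J$. For each $\alpha<\kappa$ choose $x_\alpha\in J$ which is not contained in any $y_\beta$ with $\beta\le\alpha$. Let $\Gamma(a,J)$ be the resulting graph of the first kind.

\begin{lemma}\label{lem:reduction}
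There are $\kappa$ dense subsets of $Q(\Gamma(a,J))$, depending only on the graph, such that $I(a)\le_T J$ if some filter meets all of them.
\end{lemma}

\begin{proof}
Every condition $q$ can be extended by any point which is higher than all its vertices. It can also be extended by a promise of any given height $\beta$. Indeed, the points $(\alpha,0)\in q$ with $x_\alpha\sst y_\beta$ satisfy $\alpha<\beta$, so $a_\alpha\setminus k\sst a_\beta$ for all of them once $k$ is large. A filter meeting the corresponding dense sets gives an unbounded $X\sst\kappa$ and integers $k_\beta$ $(\beta<\kappa)$ such that
\[
\alpha\in X\ \text{ and }\ x_\alpha\sst y_\beta\quad\text{imply}\quad a_\alpha\setminus k_\beta\sst a_\beta.
\]
For $z\in I(a)$ choose $\alpha\in X$ and $n<\w$ with $z\sst a_\alpha\cup n$, and let $h(z)=x_\alpha\cup n\in J$. Fix $\beta<\kappa$. Since $\cf(J)>1$, we can let $n_\beta=\min(\w\setminus y_\beta)$. If $h(z)\sst y_\beta$, then $n\le n_\beta$ and $x_\alpha\sst y_\beta$, so $z\sst a_\beta\cup k_\beta\cup n_\beta$. Thus $h$ is Tukey.
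\end{proof}

Theorem \ref{thm:ma} follows from Lemmas \ref{lem:ccc}, \ref{lem:reduction} and \ref{lem:tower}. We also record the effect of the other graphs.

\begin{lemma}\label{lem:dominate}
If $\Gamma$ is of the second kind, then $Q(\Gamma)$ adds a function which eventually dominates every $f_\beta$.
\end{lemma}

\begin{proof}
By density, the union of the generic filter contains a vertex $\seq{n,g(n)}$ for every $n$, and a vertex $(\beta,k_\beta)$ for every $\beta>0$. Then $g(n)\ge f_\beta(n)$ for $n\ge k_\beta$.
\end{proof}

\section{Two copies of a ccc forcing}

Let $B$ be a ccc complete Boolean algebra, and let $M\prec H(\theta)$ contain $B$ and be closed under countable sequences. Then $B\cap M$ is a complete subalgebra of $B$. For $b\in B$ let $\pi(b)$ be the least element of $B\cap M$ above $b$. Note that $\pi(b\wedge u)=\pi(b)\wedge u$ for $u\in B\cap M$. Define
\[
A(B,M)=\set{\seq{b,c}\in B\times B:\pi(b)\wedge\pi(c)\ne0},
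\]
ordered coordinatewise. Thus $\seq{b,c}\in A(B,M)$ if and only if $\pi(b)\wedge c\ne 0$. The pairs with $\pi(b)=\pi(c)$ are dense. This is the usual amalgam of two copies of $B$ over $B\cap M$. It is forcing equivalent to $(B\cap M)*(\dot R\times\dot R)$, where $\dot R$ names the quotient of $B$ by the generic filter on $B\cap M$. Its generic filters have the form $G_1\times G_2$ with $G_1$ and $G_2$ generic for $B$.

\begin{lemma}\label{lem:closed}
If $M$ is closed under $\w_1$-sequences, then $A(B,M)$ is ccc.
\end{lemma}

\begin{proof}
Let $\seq{b_\xi,c_\xi}$ $(\xi<\w_1)$ be conditions with $\pi(b_\xi)=\pi(c_\xi)$. The family of all $u_{\xi\eta}=\pi(b_\xi\wedge b_\eta)$ $(\xi,\eta<\w_1)$ belongs to $M$. By elementarity there are nonzero $\bar b_\xi\in B\cap M$ with $\bar b_\xi\wedge\bar b_\eta\le u_{\xi\eta}$ for all $\xi,\eta$. In particular $\bar b_\xi\le\pi(c_\xi)$, so $\bar b_\xi\wedge c_\xi\ne0$. Since $B$ is ccc, there are $\xi\ne\eta$ with $\bar b_\xi\wedge\bar b_\eta\wedge c_\xi\wedge c_\eta\ne0$. Then $\seq{b_\xi\wedge b_\eta,c_\xi\wedge c_\eta}\in A(B,M)$.
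\end{proof}

At $\w_2$ our models are closed only under countable sequences, and we have to use the form of the iterands. For the rest of this section, fix a finite support iteration of length $\tau$ whose iterand at stage $\xi$ is $Q(\dot\Gamma_\xi)$, where $\dot\Gamma_\xi$ names an admissible graph on $\w_2\times\w$. It is ccc by Lemma \ref{lem:ccc}. Let $B_\xi$ be the completion of the first $\xi$ stages, viewed as a complete subalgebra of $B=B_\tau$. Fix $M\prec H(\theta)$ of size $\aleph_1$ which contains the iteration and is closed under countable sequences. Let $\delta=M\cap\w_2$.

For $\xi<\tau$ and a finite $q\sst\w_2\times\w$, let $[q]\in B_{\xi+1}$ be the Boolean value of the statement that $q$ belongs to the generic filter at stage $\xi$. The stage will be clear from the context. We have $[q]\wedge[q']=[q\cup q']$. Call $b\wedge[q]$ \emph{basic} if $b\in B_\xi$ is nonzero and forces that $q$ is independent in $\dot\Gamma_\xi$. The basic elements are dense in $B_{\xi+1}$, and $b$ is the least element of $B_\xi$ above $b\wedge[q]$. Note that $q\cap M$ is the set of vertices of $q$ of height less than $\delta$.

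\begin{lemma}\label{lem:projection}
For every $\xi\le\tau$, $\pi$ maps $B_\xi$ into $B_\xi$. If $\xi\notin M$, then $\pi$ maps $B_{\xi+1}$ into $B_\xi$.
\end{lemma}

\begin{proof}
Let $\xi\in M$ and $b\in B_\xi$. The largest element of $B_\xi$ below $\pi(b)$ is in $M$ and is above $b$. So it equals $\pi(b)$.

Let $\xi\notin M$, and let $\xi^*\le\tau$ be the least ordinal of $M$ above $\xi$. Then $\xi^*$ is a limit of uncountable cofinality, so $B_{\xi^*}=\bigcup_{\zeta<\xi^*}B_\zeta$ by the ccc. For $b\in B_{\xi+1}$ we have $\pi(b)\in B_{\xi^*}\cap M$. By elementarity, $\pi(b)\in B_\zeta$ for some $\zeta\in M\cap\xi^*$, and any such $\zeta$ is below $\xi$.
\end{proof}

Let $A_\xi=A(B,M)\cap(B_\xi\times B_\xi)$. By Lemma \ref{lem:projection}, this is the amalgam of two copies of $B_\xi$ over $B_\xi\cap M$. Call a pair of basic elements $b_1\wedge[q_1]$, $b_2\wedge[q_2]$ of $B_{\xi+1}$ \emph{matched} if $\seq{b_1,b_2}\in A_\xi$ and either $\xi\notin M$ or $q_1\cap M=q_2\cap M$. The next lemma is the main point of the section.

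\begin{lemma}\label{lem:key}
Every matched pair belongs to $A_{\xi+1}$.
\end{lemma}

\begin{proof}
If $\xi\notin M$, then $\pi(b_i\wedge[q_i])$ belongs to $B_\xi$, so it is above $b_i$. Hence it equals $\pi(b_i)$, and we are done.

Let $\xi\in M$. Put $r=q_1\cap M=q_2\cap M$ and $e=\pi(b_1\wedge[q_1])$. We must show that $e\wedge b_2\wedge[q_2]\ne0$. Let $G$ be generic for $B_\xi$ with $\pi(b_1)\wedge b_2\in G$, and work in the extension by $G$. By the ccc, $M[G]\cap\w_2=\delta$. Define
\[
\mathcal Q=\set{q\in Q(\Gamma_\xi): r\sst q\text{ and }c\wedge[q]\le e\text{ for some }c\in G}.
\]
This set has a name in $M$. For $\zeta<\delta$, let $c_\zeta$ be the Boolean value of the statement that for some $q\in\mathcal Q$ all vertices of $q\setminus r$ have height greater than $\zeta$. Then $c_\zeta\in M$, and $q_1$ witnesses that $b_1\le c_\zeta$. So $\pi(b_1)\le c_\zeta$, and $c_\zeta\in G$. By the elementarity of $M[G]$, the statement holds for every $\zeta<\w_2$. Fix $q^*\in\mathcal Q$ such that the heights in $q^*\setminus r$ are positive and greater than all the heights in $q_2$.

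We claim that $q\cup q_2$ is independent for some $q\in\mathcal Q$. Since $r\sst q\cap q_2$, we only need to exclude edges between $q\setminus r$ and $q_2\setminus r$. If $\Gamma_\xi$ is of the second kind, then $q=q^*$ works, because neither $q^*\setminus r$ nor $q_2\setminus r$ has a vertex of height $0$.

Suppose $\Gamma_\xi$ is of the first kind. By \eqref{eq:system} there is $n<\w$ such that $x_\alpha\cap n\nsubseteq y_\beta$ for every point $(\alpha,0)\in q^*\setminus r$ and every promise $(\beta,k)\in q_2$. The finite set
\[
\Sigma=\set{x_\alpha\cap n:(\alpha,0)\in q^*\setminus r}
\]
belongs to $M[G]$. So there is $q\in\mathcal Q\cap M[G]$ with $x_\alpha\cap n\in\Sigma$ for every point $(\alpha,0)\in q\setminus r$. No point of $q\setminus r$ is joined to a promise of $q_2$, by the choice of $n$. No point of $q_2\setminus r$ is joined to a promise of $q$, because these points have height at least $\delta$ and these promises have height below $\delta$. This proves the claim.

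Choose $c\in G$ below $b_2$ which forces that $q\cup q_2$ is independent and satisfies $c\wedge[q]\le e$. Then $0\ne c\wedge[q\cup q_2]\le e\wedge b_2\wedge[q_2]$.
\end{proof}

\begin{theorem}\label{thm:amalgam}
For this iteration and this model, $A(B,M)$ is ccc.
\end{theorem}

\begin{proof}
We first note a density property. If $\mathcal E$ is dense in $B_\xi$, then every $\seq{c_1,c_2}\in A_\xi$ has an extension with both coordinates in $\mathcal E$. Indeed, choose $c_1'\in\mathcal E$ below $c_1\wedge\pi(c_2)$, and then $c_2'\in\mathcal E$ below $c_2\wedge\pi(c_1')$.

Next we check that the matched pairs are dense in $A_{\xi+1}$. Start with a condition whose coordinates $c_i=b_i\wedge[q_i]$ are basic. If $\xi\notin M$, it is matched. If $\xi\in M$, let $r=(q_1\cup q_2)\cap M$ and $u=\pi(c_1)\wedge\pi(c_2)$. Since $[q_i\cap M]$ is in $M$ and is above $c_i$, we have $u\le[r]$. Let $c_i'=b_i\wedge[q_i\cup r]$. Then $c_i'\ge c_i\wedge u$, so $\pi(c_i')\ge u$, and $\seq{c_1',c_2'}$ is a condition extending $\seq{c_1,c_2}$. Replacing $b_i$ by its meet with the Boolean value of the independence of $q_i\cup r$ does not change $c'_i$, and shows that this pair is matched.

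We prove by induction on $\xi\le\tau$ that $A_\xi$ is ccc, and that $A_\zeta$ is a regular suborder of $A_\xi$ for $\zeta<\xi$. Two conditions are compatible exactly when their coordinatewise meet is a condition, so compatibility does not depend on $\xi$. The poset $A_0$ is trivial. If $\xi$ is a limit, then $\bigcup_{\zeta<\xi}A_\zeta$ is dense in $A_\xi$ by the first paragraph. So $A_\xi$ is the direct limit of a finite support iteration with ccc initial segments, and it is ccc by the Solovay--Tennenbaum theorem (see \cite[Chapter 16]{jech}).

Consider $\xi+1$. If $b_1\wedge[q_1]$, $b_2\wedge[q_2]$ is a matched pair, then by Lemma \ref{lem:key} every extension of $\seq{b_1,b_2}$ in $A_\xi$ is compatible with it. Hence $A_\xi$ is regular in $A_{\xi+1}$. Now take matched pairs $b^\eta_1\wedge[q^\eta_1]$, $b^\eta_2\wedge[q^\eta_2]$ for $\eta<\w_1$. Since $A_\xi$ is ccc, some generic filter $G_1\times G_2$ on $A_\xi$ contains $\seq{b^\eta_1,b^\eta_2}$ for uncountably many $\eta$. Apply Lemma \ref{lem:ccc}, in this extension, to the interpretations of $\dot\Gamma_\xi$ by $G_1$ and by $G_2$. We obtain $\eta\ne\eta'$ and $\seq{b_1,b_2}\in G_1\times G_2$ such that, for $i=1,2$, $b_i$ is below $b_i^\eta\wedge b_i^{\eta'}$ and forces that $q_i^\eta\cup q_i^{\eta'}$ is independent. The elements $b_i\wedge[q_i^\eta\cup q_i^{\eta'}]$ form a matched pair. By Lemma \ref{lem:key}, this is a common extension of the pairs indexed by $\eta$ and $\eta'$.
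\end{proof}

\section{The least non-tame directed set}

Say that a forcing has the \emph{covering property} if every countable set of ground model elements in its extensions is contained in a countable set from the ground model. Such a forcing preserves $\w$-boundedness, and hence tameness. The next lemma gives a converse.

\begin{lemma}\label{lem:notadd}
Let $E$ be a directed set, and let $R$ be a forcing such that $R\times R$ has the covering property. If $E$ is tame in some extension by $R$, then $E$ is tame.
\end{lemma}

\begin{proof}
Working below a condition, fix names $\dot K_n$ for increasing, downward closed, $\w$-bounded sets with union $E$. In an extension by $R\times R$, let $K^1_n$ and $K^2_n$ be their two interpretations.

We claim that for every $n$ there is $m$ with $K^1_n\sst K^2_m$. Otherwise choose $e_m\in K^1_n\setminus K^2_m$ for each $m$, and let $N$ be a countable ground model set containing all $e_m$. The set $K^1_n\cap N$ belongs to the first extension, so it has an upper bound $e$. For some $m$ we have $e\in K^2_m$. Then $e_m\in K^2_m$, a contradiction.

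For $r\in R$ let
\[
H_n(r)=\set{e\in E:\text{some extension of $r$ forces }e\in\dot K_n}.
\]
Given $r$ and $n$, choose $\seq{r_1,r_2}\le\seq{r,r}$ and $m$ such that $\seq{r_1,r_2}$ forces $K^1_n\sst K^2_m$. If $r'\le r_1$ forces $e\in\dot K_n$, then $\seq{r',r_2}$ forces $e\in K^2_m$, and so $r_2$ forces $e\in\dot K_m$. Thus $r_2$ forces $H_n(r_1)\sst\dot K_m$. It follows that $H_n(r_1)$ is $\w$-bounded in the ground model.

So in an extension by $R$ we can choose, for each $n$, a condition $r_n$ in the generic filter such that $H_n(r_n)$ is $\w$-bounded in the ground model. Clearly $K_n\sst H_n(r_n)$. Since $R$ also has the covering property, the pairs $\seq{n,r_n}$ lie in a countable ground model set $Z$. The $\w$-bounded sets of the form $H_n(r)$ with $\seq{n,r}\in Z$ cover $E$.
\end{proof}

For the next two lemmas, let $\lambda$ be regular and uncountable and let $\kappa>\lambda$ be weakly compact in $V$. Let $H$ be generic for $\Col(\lambda,{<}\kappa)$ and put $W=V[H]$. A directed set has \emph{small traces} if all its traces have cofinality less than $\kappa$. For a directed order $D$ on $\kappa$, this means that for every countable $N\sst\kappa$ there is $\gamma<\kappa$ such that
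\begin{equation}\label{eq:small}
\text{for every $d$ there is $e<\gamma$ which bounds }\set{x\in N:x\le_D d}.
\end{equation}

In $W$, call a ccc complete Boolean algebra $B$ of size at most $\kappa$ \emph{suitable} if there is a set $w$ such that $A(B,M)$ is ccc for every $M\prec H(\theta)$ of size $\lambda$ with $B,w\in M$ and $M^{<\lambda}\sst M$.

\begin{lemma}\label{lem:reflect}
Let $B$ be suitable and let $G$ be generic for $B$ over $W$. In $W[G]$, let $D\in\cl_\kappa$ be a directed order on $\kappa$ with small traces. Then $D$ is tame.
\end{lemma}

\begin{proof}
Suppose that $D$ is not tame. Fix a name for an enumeration $\seq{b_\zeta:\zeta<\kappa}$ of the nonzero elements of $B$. Using it, represent the two-step forcing by a $\kappa$-cc preorder $\mathbb P$ on $\Col(\lambda,{<}\kappa)\times\kappa$. Let $\dot D\sst V_\kappa$ be a nice $\mathbb P$-name for $D$, and let $p$ be a condition in the generic filter which forces that $\dot D$ is a non-tame directed set.

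Nice names for functions from $\kappa$ to $\w$ are subsets of $V_\kappa$. By the chain condition, nice names for countable subsets of $\kappa$ are elements of $V_\kappa$. So the statement
\begin{center}
$\mathbb P$ is $\kappa$-cc, and $p$ forces that $\dot D$ is a non-tame directed set
\end{center}
is $\Pi^1_1$ over $\seq{V_\kappa,\in,\mathbb P,\dot D,p}$. By weak compactness it reflects to stationarily many inaccessible $\delta$ between $\lambda$ and $\kappa$. Choose such a $\delta$ for which there is $M_0\prec H(\theta)^V$ with
\[
|M_0|=\delta,\qquad M_0\cap V_\kappa=V_\delta,\qquad M_0^{<\lambda}\sst M_0,
\]
containing $\mathbb P$, $p$, $\dot D$, and names for $B$, its enumeration and $w$. This is possible by intersecting the stationary set with the club given by a continuous chain of submodels.

Let $M=M_0[H]$. In $W$, this is an elementary submodel of $H(\theta)$ of size $\lambda$. Since the collapse is $\lambda$-closed and $\kappa$-cc, $M^{<\lambda}\sst M$ and $M\cap\kappa=\delta$. Put $H_0=H\cap V_\delta$ and $G_0=G\cap M$. The nonzero elements of $B\cap M$ are the $b_\zeta$ with $\zeta<\delta$. The antichains deciding the order between them lie in $V_\delta$, so $B\cap M$ has a copy in $V[H_0]$. The model $V[H_0][G_0]$ is an extension of $V$ by $\mathbb P\cap V_\delta$ below $p$, and in it $\dot D\cap V_\delta$ is interpreted as $E=D\rest\delta$. By the choice of $\delta$,
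\begin{equation}\label{eq:nontame}
E\text{ is a non-tame directed set in }V[H_0][G_0].
\end{equation}

We claim that $E$ is tame in $W[G]$. Let $Y\sst\delta$ be countable and bounded in $D$. By the ccc, $Y$ is contained in a countable $N\sst\delta$ from $W$, and $N\in M$. We have $M[G]\cap\kappa=\delta$, so by elementarity \eqref{eq:small} holds for $N$ with some $\gamma<\delta$. Hence $Y$ is bounded in $E$. Since $D\in\cl_\kappa$, the set $\delta$ is a countable union of sets which are $\w$-bounded in $D$. By what we have just seen, they are $\w$-bounded in $E$. This proves the claim.

As $A(B,M)$ is ccc, $W[G]$ is an extension of $W[G_0]$ by a forcing whose square is ccc. By Lemma \ref{lem:notadd}, $E$ is tame in $W[G_0]$. In turn, $W[G_0]$ is an extension of $V[H_0][G_0]$ by the tail $S=\Col(\lambda,[\delta,\kappa))$ of the collapse. In $V[H_0]$, the poset $S\times S$ is $\sigma$-closed and $B\cap M$ is ccc. By Easton's lemma, $S\times S$ adds no $\w$-sequences of ordinals to $V[H_0][G_0]$. A second application of Lemma \ref{lem:notadd} shows that $E$ is tame in $V[H_0][G_0]$, contradicting \eqref{eq:nontame}.
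\end{proof}

\begin{lemma}\label{lem:final}
In $W$, consider a finite support ccc iteration of length $\kappa^+$ whose proper initial segments have suitable completions. Let $G$ be generic for it. Suppose that in $W[G]$ there are $\kappa$-towers, and $I(a)\le_T J$ for every $\kappa$-tower $a$ and every ideal $J$ on $\w$ of cofinality $\kappa$. Then $W[G]$ satisfies $(*)_\kappa$.
\end{lemma}

\begin{proof}
In $W[G]$, let $a$ be a $\kappa$-tower and let $D\in\cl_\kappa$ be non-tame. Then $\cf(D)=\kappa$, and after passing to a cofinal subset we may assume that $D$ is an order on $\kappa$. If some trace $I_N$ has cofinality $\kappa$, then $I(a)\le_T I_N\le_T D$ by the hypothesis and Lemma \ref{lem:basic}(3).

Otherwise $D$ has small traces. For each $\gamma<\kappa$ fix a countable cover of $\gamma$ by $\w$-bounded sets. By the ccc, $D$ and all these covers belong to an intermediate extension $W[G_\tau]$ with $\tau<\kappa^+$. The covers witness that $D\in\cl_\kappa$ there. Since \eqref{eq:small} is absolute, $D$ also has small traces there. By Lemma \ref{lem:reflect}, $D$ is tame in $W[G_\tau]$. The rest of the iteration is ccc, so $D$ is tame in $W[G]$, a contradiction.
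\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Passing to $L$, assume GCH, and let $\lambda=\w_1$. Then $W$ satisfies GCH and $\kappa=\w_2$. In $W$, iterate posets $Q(\Gamma)$, for admissible graphs $\Gamma$ on $\w_2\times\w$, with finite supports and length $\w_3$. By the usual bookkeeping we arrange that every admissible graph of the final extension is used at some stage. Every proper initial segment has a completion of size at most $\aleph_2$. This completion is suitable by Theorem \ref{thm:amalgam}, with the initial segment itself as $w$.

By Lemma \ref{lem:dominate}, the final extension satisfies $\mathfrak b=\mathfrak c=\aleph_3$. In particular it has $\w_2$-towers. Given an $\w_2$-tower $a$ and an ideal $J$ of cofinality $\aleph_2$, we have forced with $Q(\Gamma(a,J))$ at some stage. So $I(a)\le_T J$ by Lemma \ref{lem:reduction}. Now Lemma \ref{lem:final} gives $(*)_{\w_2}$.

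By Lemma \ref{lem:basic}(2), the first alternative in the theorem says that $D$ is tame. By $(*)_{\w_2}$, its failure implies the second. They cannot both hold, because $\mathbf T$ is not tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
In $W$, force $\MA_\kappa$ by the standard finite support iteration of length $\kappa^+$ with ccc iterands of size at most $\kappa$. Since $\lambda\ge\w_2$, a model closed under sequences of length less than $\lambda$ is closed under $\w_1$-sequences. So the completions of the proper initial segments are suitable by Lemma \ref{lem:closed}. In the extension $\mathfrak b>\kappa$, so there are $\kappa$-towers. Apply Theorem \ref{thm:ma} and Lemma \ref{lem:final}.
\end{proof}

\section{Gaps in $\cd_{\aleph_2}$}

\begin{theorem}
Assume $(*)_{\w_2}$. The cofinal types below or equal to $\mathbf T$ are exactly $1$, $\w$, $\w_2$, $\w\times\w_2$ and $\mathbf T$. In particular, $\mathbf T$ is an immediate successor of $\w\times\w_2$.
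\end{theorem}

\begin{proof}
These five types are below or equal to $\mathbf T$ by Lemma \ref{lem:tower}. Let $D\le_T\mathbf T$. Then $D$ is locally $\sigma$-bounded and $\cf(D)\le\aleph_2$. If $D$ is not tame, then $D\equiv_T\mathbf T$ by $(*)_{\w_2}$. If $\cf(D)\le\aleph_1$, then $D$ is $\sigma$-bounded, so it has type $1$ or $\w$.

Suppose that $D$ is tame and $\cf(D)=\aleph_2$, so $\w_2\le_T D$. We may assume that $D=\set{d_\alpha:\alpha<\w_2}$ is the increasing union of $\w$-bounded sets $D_n$. By Lemma \ref{lem:basic}(4), sending $d_\alpha$ to $\seq{n,\alpha}$, where $d_\alpha\in D_n$, defines a Tukey map into $\w\times\w_2$. If $D$ has a countable unbounded subset, then $\w\le_T D$, and so $D\equiv_T\w\times\w_2$. If not, we can take $D_0=D$, and $D\equiv_T\w_2$.
\end{proof}

\begin{theorem}
Assume $(*)_{\w_2}$. Then $\mathbf T\times[\w_2]^{\le\w}$ is an immediate successor of $\w\times[\w_2]^{\le\w}$.
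\end{theorem}

\begin{proof}
We have $\w\times[\w_2]^{\le\w}<_T\mathbf T\times[\w_2]^{\le\w}$ by Lemmas \ref{lem:basic} and \ref{lem:tower}. Suppose that $\w\times[\w_2]^{\le\w}<_T D\le_T\mathbf T\times[\w_2]^{\le\w}$. The product on the right belongs to $\cl_{\w_2}$, since $[\w_2]^{\le\w}$ is $\w$-bounded and has cofinality $\aleph_2$ (see \cite{kt}). So $D\in\cl_{\w_2}$. By Lemma \ref{lem:basic}(2), $D$ is not tame. Hence $\mathbf T\le_T D$, and therefore $\mathbf T\times[\w_2]^{\le\w}\le_T D$.
\end{proof}

\section{Directed set from a square sequence}

We use the following result, in which $\rho_2$ counts the steps of the minimal walk along a $\square(\w_2)$-sequence.

\begin{theorem}[Todorcevic, see \cite{pairs,walks}]\label{thm:rho}
If $\w_2$ is not weakly compact in $L$, then $\square(\w_2)$ holds, and there is $\rho_2:[\w_2]^2\to\w$ such that:
\begin{enumerate}
\item $\sup_{\xi<\alpha}|\rho_2(\xi,\alpha)-\rho_2(\xi,\beta)|<\infty$ whenever $\alpha<\beta<\w_2$;
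\item $\rho_2$ is unbounded on $[X]^2$ for every unbounded $X\sst\w_2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose that $\w_2$ is not weakly compact in $L$, and let $\rho_2$ be as in Theorem \ref{thm:rho}. Put $K(\beta,n)=\set{\xi<\beta:\rho_2(\xi,\beta)\le n}$. Let $D$ be the family of subsets of $\w_2$ which are contained in some $K(\beta,n)$, ordered by inclusion. By (1),
\begin{equation}\label{eq:coherent}
\text{for all $x\in D$ and $\gamma<\w_2$ there is $m$ with }x\cap\gamma\sst K(\gamma,m).
\end{equation}
It follows that $D$ is directed. It has cofinality at most $\aleph_2$ and contains all singletons. Any $\aleph_1$ members of $D$ are subsets of a single $\gamma<\w_2$. So \eqref{eq:coherent} shows that $D$ is locally $\sigma$-bounded, and that all its traces are countably generated. In particular $D\in\cl_{\w_2}$. By Lemma \ref{lem:control}, $I(a)\nleq_T D$ for every $\w_2$-tower $a$.

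It remains to see that $D$ is not tame. If it were, there would be an unbounded $X\sst\w_2$ such that $\set{\set{\xi}:\xi\in X}$ is $\w$-bounded. By Lemma \ref{lem:basic}(4) and \eqref{eq:coherent}, each $\beta\in X$ has an integer $n_\beta$ with $X\cap\beta\sst K(\beta,n_\beta)$. Choose an unbounded $X'\sst X$ on which $n_\beta$ is constant. Then $\rho_2$ is bounded on $[X']^2$, contradicting (2). Thus $(*)_{\w_2}$ fails.
\end{proof}

\end{document}
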